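# The Branson–Gover operators from the residue of an energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorems of Branson and Gover on conformally invariant operators on differential forms. The operators come from eliminating variables in a triangular bilinear form, the residue of the Proca energy of a Poincaré metric. One further bilinear form gives the Q-operators, the factorisation of the critical operators and the gauge companions. The proof covers every signature and the full range of degrees and orders, including order $n$ in even dimension $n$.

## 1. Introduction

Let $(M,[g])$ be a conformal manifold of dimension $n\ge3$ and any signature. It need not be compact or orientable. A hat refers to the metric $\hat g=e^{2\omega}g$.

Let $\mathcal E^k[w]$ be the space of $k$-forms of weight $w$, whose representatives transform by $\hat u=e^{w\omega}u$. Put $\mathcal E_k[w]=\mathcal E^k[w+2k-n]$, and omit $[w]$ when $w=0$. The pairing $(u,v)=\int_M\langle u,v\rangle\,dv_g$ between $\mathcal E_k[-w]$ and $\mathcal E^k[w]$ is conformally invariant. So is the formal adjoint $\delta:\mathcal E_{k+1}\to\mathcal E_k$ of $d$. We write $\Delta=d\delta+\delta d$, and LOT for lower order terms.

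An operator or tensor is *natural* if it is given by a universal polynomial formula in $g$, $g^{-1}$, $\nabla$ and the curvature. It has *homogeneity $r$* if every term contains $r$ derivatives, a curvature factor counting as two. Such an operator has order at most $r$, and its order $r$ part can be read off from flat metrics.

**Theorem 1** ([BG, Theorem 2.1]). *Let $0\le k\le n$ and let $\ell\ge0$ be an integer, with $\ell\le n/2$ if $n$ is even. Put $w=k+\ell-n/2$.*

*(a) There is a natural, formally self-adjoint, conformally invariant operator $L_k^\ell:\mathcal E^k[w]\to\mathcal E_k[-w]$ which, up to a nonzero constant factor, equals*
$$(n-2k+2\ell)(\delta d)^\ell+(n-2k-2\ell)(d\delta)^\ell+\mathrm{LOT}.\tag{1}$$

*(b) If $w=0$, then $L_k:=L_k^{n/2-k}$ factors as $\delta M_kd$. Here $M_k$ is natural, and is conformally invariant as a map from closed $(k+1)$-forms to $\mathcal E_{k+1}/\operatorname{im}\delta$.*

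*(c) Suppose the signature is Riemannian. For $0<k<n$, the operator $L_k^\ell$ is elliptic if and only if $k\ne n/2\pm\ell$, and its symbol is definite if and only if $k\notin[n/2-\ell,n/2+\ell]$. For $n$ even and $0\le k<n/2$, the detour sequence*
$$\mathcal E^0\xrightarrow{d}\cdots\xrightarrow{d}\mathcal E^k\xrightarrow{L_k}\mathcal E_k\xrightarrow{\delta}\cdots\xrightarrow{\delta}\mathcal E_0$$
*is an elliptic complex.*

The endpoint restrictions in (c) are tacit in [BG] and are necessary. For $k=0$ and $k=n$, the leading part of (1) is always a nonzero multiple of $\Delta^\ell$. Also $L_{n/2}=0$.

**Theorem 2** ([BG, Theorems 2.4 and 2.8]). *Let $n$ be even. After rescaling the $L_k$ by nonzero constants, there are natural, formally self-adjoint operators $Q_k:\mathcal E^k\to\mathcal E_k$, $0\le k\le n/2$, with the following properties. Put $G_k=\delta Q_k$.*

*(a) $L_{k-1}=(n-2k+4)\,\delta Q_kd$ for $k\ge1$.*

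*(b) $\hat Q_ku=Q_ku+L_k(\omega u)$ if $du=0$.*

*(c) $\hat G_k=G_k-\iota(d\omega)L_k$, where $\iota$ is interior multiplication.*

*(d) For $k<n/2$ there are constants $\alpha,\beta$ with $\alpha\,\delta dL_k+\beta\,dG_k=\Delta^{n/2-k+1}+\mathrm{LOT}$.*

*(e) $Q_01$ is Branson's Q-curvature.*

In a choice of metric, a section of the bundle $\mathbb G_k$ of [BG] is a pair $(\mu,\rho)\in\mathcal E_k\oplus\mathcal E_{k-1}$, and it transforms to $(\mu,\rho-\iota(d\omega)\mu)$. So (c) says that $\mathbb L_k=(L_k,G_k)$ is a conformally invariant operator with values in $\mathbb G_k$. It also shows that $G_k|_{\ker L_k}$ and $Q_k:\ker L_k\to\mathcal E_k/\ker\delta$ are invariant. Part (d) says that $\mathbb L_k$ is quasi-Laplacian, hence graded injectively elliptic in Riemannian signature.

### Previous proofs

* Branson and Gover [BG] use the ambient metric, form tractor bundles, an $\mathfrak{sl}(2|1)$ calculus and differential splitting operators. Their leading symbol comes from the classification of invariant operators on the sphere. They need a second construction for order $n$.
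* Aubry and Guillarmou [AG] obtain the operators as logarithmic terms of harmonic forms on a Poincaré–Einstein manifold. They solve an absolute Dirichlet problem for the Hodge Laplacian to get $L_k$ and $G_k$, and a relative one to get $Q_k$. This is the most elementary earlier construction that I know.
* Gover, Latini and Waldron [GLW] obtain the operators from the Proca system, using an exterior tractor calculus in the bulk.

The recent survey [CG] describes the first two constructions. Fischmann and Somberg [FS] solve the boundary problem explicitly for flat and Einstein metrics.

### What is new

The theorems are those of [BG]; the contribution is the proof. Theorem 1 and Theorem 2(a)–(d) use one cited result, the Fefferman–Graham theorem on Poincaré metrics, which also underlies the earlier constructions. We use no tractors, representation theory or global analysis. In contrast to [AG], we never write down the bulk Hodge Laplacian on forms, and our extensions are polynomials in the defining function. There are three steps.

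1. One triangular recursion defines $L_k^\ell$ through a symmetric, coordinate-independent bilinear form. This gives naturality, self-adjointness and invariance together (§3).
2. At order $n$, one bulk curvature term cancels the ambiguity of the Poincaré metric, and the same recursion applies (§4).
3. Formula (11) defines $Q_k$ on all forms. Its transformation law and the factorisation of $L_{k-1}$ then take one line each (§5).

I have not seen the last two steps elsewhere. I do not prove that the lower order terms of these operators agree with those chosen in [BG]; the theorems do not require it.

Several ideas are borrowed. Fefferman and Graham [FG1, §3] prove self-adjointness of the scalar GJMS operators from the logarithmic coefficient of an energy; see [GLWZ] for the Yang–Mills energy. The invariance of such coefficients is the argument of [Gr]. Trading higher derivatives for auxiliary fields is familiar from Metsaev's work [Me]. Formula (11) is a derivative with respect to the weight, in the spirit of [GZ].

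## 2. The Poincaré metric and the residue pairing

We work near $M=\{x=0\}$ in $M\times\mathbb R$. *Even* means invariant under $x\mapsto-x$. We use the following theorem [FG2, Propositions 3.5 and 4.3, Theorem 4.5], which is summarised in [FG1, §2].

**Fefferman–Graham theorem.** *For each $g$ there is a smooth even family of metrics $h_x\sim\sum x^jh^{(j)}$, with $h_0=g$, such that*
$$g_+=x^{-2}\bar g,\qquad \bar g=dx^2+h_x,$$
*is a Poincaré metric, that is, an asymptotic solution of $\operatorname{Ric}(g_+)=-ng_+$ in the sense of [FG2, Chapter 4]. Every such metric has the following properties.*

**(F1)** *The tensor $h^{(j)}$ is natural of homogeneity $j$, for all $j$ if $n$ is odd and for $j<n$ if $n$ is even. The trace $\operatorname{tr}_gh^{(n)}$ is natural of homogeneity $n$.*

**(F2)** *Given $\hat g=e^{2\omega}g$, there is a change of product coordinates, fixing $M$ and commuting with the reflection, after which the same $g_+$ has the above form relative to $\hat g$. In particular $\hat x=e^{\tilde\omega}x$, where $\tilde\omega$ is smooth and even and $\tilde\omega|_M=\omega$.*

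Write $[x^j]$ for the coefficient of $x^j$. Let $\mu$ be a density on $\{x>0\}$, supported over a compact subset of $M$, such that $x^r\mu$ is smooth up to $M$ for some integer $r$. Write $\mu=\mu_x\,dx$ and put
$$\operatorname{Res}\mu=[x^{-1}]\int_M\mu_x .$$

**Lemma 3.** *The number $\operatorname{Res}\mu$ does not depend on the product coordinates.*

*Proof.* Cut $\mu$ off away from $M$. Then $\operatorname{Res}\mu$ is the coefficient of $\log(1/\epsilon)$ in the expansion of $\int_{x>\epsilon}\mu$. For another defining function, $\{\hat x>\epsilon\}=\{x>\epsilon s(y,\epsilon)\}$ with $s$ smooth and positive, $y\in M$. Substituting $x=\epsilon t$ shows that the integral between the two hypersurfaces is $\epsilon^{1-r}$ times a smooth function of $\epsilon$. So it has no logarithmic term. ∎

For $p$-forms on $\{x>0\}$ whose inner product has such an expansion, define
$$\langle\!\langle F,F'\rangle\!\rangle=\operatorname{Res}\big(\langle F,F'\rangle_{g_+}dv_{g_+}\big)=[x^{n-2p}]\int_M\langle F,F'\rangle_{\bar g}\,dv_{h_x}.\tag{2}$$
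This pairing is symmetric and depends only on $g_+$. In all pairings at least one argument is supported over a compact subset of $M$. Primed forms are always so supported.

Let $\Omega^k$ be the space of smooth even $k$-forms near $M$. Write $A\in\Omega^k$ as
$$A=a+dx\wedge b,\qquad a\sim a_0+a_2x^2+\cdots,\qquad b\sim b_1x+b_3x^3+\cdots,$$
where $a$ and $b$ are *tangential*, that is, $x$-dependent forms on $M$. On lower case letters, $d$ means the differential of $M$.

Put $A_j=a_j$ for even $j$ and $A_j=b_j$ for odd $j$. Thus $A_0$ is the pullback of $A$ to $M$, and we say that $A$ *extends* $A_0$. Let $\Omega_0^k=\{A\in\Omega^k:A_0=0\}$.

## 3. The operators $L_k^\ell$

For $\ell=0$, take $L_k^0=(n-2k)\,\mathrm{id}$.

It suffices to treat $k\le n/2$, because for $k>n/2$ we can take $L_k^\ell=\star^{-1}L_{n-k}^\ell\star$. Indeed, $\star:\mathcal E^k[w]\to\mathcal E^{n-k}[w+n-2k]$ is conformally invariant, is an isometry up to sign, and interchanges $\delta d$ and $d\delta$. Since $\star$ occurs twice, the result is natural and independent of the local orientation.

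So assume $\ell\ge1$ and $k\le n/2$, and put
$$N=2\ell,\qquad m=w(N-w).$$
Since $N-w=\ell+n/2-k>0$, we have $m=0$ only when $w=0$.

### The energy

For $A,A'\in\Omega^k$ define
$$E(A,A')=\langle\!\langle d(x^{-w}A),d(x^{-w}A')\rangle\!\rangle+m\langle\!\langle x^{-w}A,x^{-w}A'\rangle\!\rangle.\tag{3}$$
This makes sense because $2w$ is an integer. We have
$$d(x^{-w}A)=x^{-w-1}(x\,da+dx\wedge e),\qquad e=(x\partial_x-w)a-x\,db.\tag{4}$$
The coefficients of $e$ are $e_j=(j-w)a_j-db_{j-1}$ for even $j$, with $b_{-1}=0$. Let $(\cdot,\cdot)_x$ be the integral pairing of $h_x$. Since $n-2k+2w=N$, formula (2) gives
$$E(A,A')=[x^N]\big\{x^2(da,da')_x+(e,e')_x+m(a,a')_x+m(b,b')_x\big\}.\tag{5}$$

Exclude for now the case $N=n$, $k\ge1$. Then $E$ has three properties.

**(E1)** *We have $E(A,A')=\sum_{i+j\le N}(E_{ij}A_j,A'_i)$, where $E_{ij}=E_{ji}^*$ is natural of homogeneity $N-i-j$.*

To see this, expand (5) and integrate by parts on $M$. Each $d$ comes with a factor $x$, and each $h^{(r)}$ with a factor $x^r$. Only $h^{(r)}$ with $r\le N$ occur. If $N=n$ and $k=0$, then $h^{(n)}$ occurs only through the volume density, hence through its trace. So (F1) applies.

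**(E2)** *The operator $E_{N-j,j}$ is the constant $j(N-j)$ for even $j$, and the constant $m$ for odd $j$.*

This follows from (5) and the identity $(j-w)(N-j-w)+m=j(N-j)$.

**(E3)** *In the coordinates of (F2), $\hat E(e^{w\tilde\omega}A,e^{w\tilde\omega}A')=E(A,A')$.*

This follows from Lemma 3, since $\hat x^{-w}e^{w\tilde\omega}A=x^{-w}A$.

### Elimination

Call $A\in\Omega^k$ *critical* if $E(A,A')=0$ for all $A'\in\Omega_0^k$. Call $F\in\Omega^p$ *coclosed* if $\langle\!\langle F,dC'\rangle\!\rangle=0$ for all $C'\in\Omega_0^{p-1}$. Both are conditions on finitely many Taylor coefficients.

Call $A$ a *solution* if it is critical and, when $w=0$, also coclosed. Thus, when $w=0$, a solution is a form $A$ such that $A$ and $dA$ are both coclosed.

**Lemma 4.** *There are natural operators $T_j$ of homogeneity $j$ such that $A$ is a solution if and only if $A_j=T_jA_0$ for $0<j<N$. If $w=0$, every closed $k$-form on $M$ extends to a closed solution.*

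*Proof.* The form $A$ is critical if and only if the coefficients of $A'_1,\dots,A'_N$ in (E1) vanish. The coefficient of $A'_N$ is zero by (E2). The remaining equations are
$$E_{N-j,j}A_j=-\sum_{i<j}E_{N-j,i}A_i,\qquad 0<j<N.\tag{6}$$
If $w\neq0$, the constants on the left are nonzero, so (6) determines $A_1,\dots,A_{N-1}$ in turn.

Let $w=0$. Test forms now enter both conditions only through their differentials. Subtracting $d\big(\int_0^xb'\big)$ from a test form $a'+dx\wedge b'$, with $d$ here the bulk differential, makes it tangential and does not change its differential. So tangential test forms suffice. Hence $A$ is critical if and only if (6) holds for even $j$.

For a tangential test form $C'=c'\sim c'_2x^2+c'_4x^4+\cdots$ we have
$$\langle\!\langle A,dC'\rangle\!\rangle=[x^N]\big\{(a,dc')_x+(b,\partial_xc')_x\big\}.$$
Only $c'_2,\dots,c'_N$ occur. For odd $j$ with $0<j<N$, the coefficient of $c'_{N+1-j}$ gives an equation
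$$(N+1-j)A_j=\sum_{i<j}S_{ji}A_i,\tag{7}$$
with $S_{ji}$ natural of homogeneity $j-i$. Equations (6) for even $j$ and (7) for odd $j$ again determine $A_1,\dots,A_{N-1}$ in turn.

Finally, let $du=0$. For any odd $b$, the form $A=u+\int_0^xdb+dx\wedge b$ is closed, hence critical. Here $a_j=db_{j-1}/j$ for $j\ge2$, so we can solve (7) for $b_1,b_3,\dots,b_{N-1}$ in turn. ∎

Let $Tu$ be the solution extending $u$ that is a polynomial of degree less than $N$ in $x$. Define $L=L_k^\ell$ by
$$(Lu,u')=E(Tu,Tu').$$
Explicitly, $L=\sum T_i^*E_{ij}T_j$, with $T_0=\mathrm{id}$ and $T_N=0$. So $L$ is natural of homogeneity $N$ and formally self-adjoint.

Two extensions of the same form differ by an element of $\Omega_0^k$. Therefore
$$(Lu,u')=E(A,A')\quad\text{if $A,A'$ extend $u,u'$ and either of them is critical.}\tag{8}$$
By (E3), multiplication by $e^{w\tilde\omega}$ takes critical extensions of $u$ for $g$ to critical extensions of $e^{w\omega}u$ for $\hat g$, and it preserves the energy. By (8), $L$ is conformally invariant.

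### The leading term

Let $g$ be flat, so that we may take $h_x=g$. Let $A$ be a critical extension of $u$. In (5), the coefficients of $a'_{N-j}$, of $b'_{N-j-1}$ and of $a'_0$ give, for even $j$,
$$\begin{aligned}
0&=\delta da_{j-2}+(N-j-w)e_j+ma_j&&(2\le j\le N-2),\\
mb_{j+1}&=\delta e_j&&(0\le j\le N-2),\\
Lu&=\delta da_{N-2}+w\,db_{N-1}.
\end{aligned}$$
Apply $d$ to the first line and use $de_j=(j-w)da_j$. Then apply $(j-w)\delta$ to the first line, and use $(j-w)a_j=e_j+db_{j-1}$ and the second line. The two results are
$$j(N-j)\,da_j=-\Delta\,da_{j-2},\qquad j(N-j)\,\delta e_j=-\Delta\,\delta e_{j-2}.$$
Put $c_\ell=(-4)^{1-\ell}/((\ell-1)!)^2$. Since $a_0=u$ and $e_0=-wu$, we get
$$da_{N-2}=c_\ell\Delta^{\ell-1}du,\qquad \delta e_{N-2}=-wc_\ell\Delta^{\ell-1}\delta u.$$
Multiplying the third line by $N-w$ now gives
$$(N-w)L=c_\ell\big[(N-w)(\delta d)^\ell-w(d\delta)^\ell\big].\tag{9}$$
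Since $2(N-w)=n-2k+2\ell$ and $-2w=n-2k-2\ell$, this is (1).

## 4. Order $n$

It remains to prove Theorem 1(a) when $N=n$ and $1\le k\le n/2$. Here $n\ge4$ is even and $w=k$.

Only the naturality in (E1) fails, because (5) involves the undetermined trace-free part of $h^{(n)}$. For a symmetric 2-tensor $\kappa$, let $\kappa^\sharp$ be its action on 1-forms, extended to all forms as a derivation. Add a trace-free $\kappa$ to $h^{(n)}$. To order $x^n$, the volume density is unchanged and $\langle u,u'\rangle_{h_x}$ changes by $-x^n\langle\kappa^\sharp u,u'\rangle$. So (5) changes by
$$-(w^2+m)(\kappa^\sharp A_0,A_0')=-nk\,(\kappa^\sharp A_0,A_0').\tag{10}$$

We cancel this with a curvature term. Let $R_+$ and $\bar R$ be the curvature operators of $g_+$ and $\bar g$ on 2-forms, normalised to be the identity on the unit sphere. Put $W=R_++\mathrm{id}$. Since $|dx|^2_{\bar g}=1$ and $\bar\nabla^2x=\frac12\partial_xh$, the formula for curvature under a conformal change gives
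$$W=x^2\bar R+\tfrac12x(\partial_xh)^\sharp .$$
By the Gauss, Codazzi and Riccati equations, $\bar R$ is the sum of:

* the curvature of $h_x$;
* terms linear in $\nabla^{h_x}\partial_xh$, and terms quadratic in $\partial_xh$;
* the map $dx\wedge\alpha\mapsto-\frac12dx\wedge(\partial_x^2h)^\sharp\alpha$.

So $W$ is smooth, vanishes at $x=0$, and vanishes identically when $h_x=g$ is flat. For $j\le n$, its $x^j$ coefficient is natural of homogeneity $j$, apart from a term linear in $h^{(n)}$ when $j=n$. Adding $\kappa$ to $h^{(n)}$ changes $W$, modulo $x^{n+1}$, by $\frac n2x^n$ times the map
$$\alpha\wedge\beta\mapsto\kappa^\sharp(\alpha\wedge\beta),\qquad dx\wedge\alpha\mapsto-(n-2)\,dx\wedge\kappa^\sharp\alpha,$$
where $\alpha,\beta$ are tangential 1-forms.

Extend $W$ to a symmetric endomorphism of $p$-forms by letting it act on each pair of factors:
$$W(\alpha_1\wedge\dots\wedge\alpha_p)=\sum_{i<j}(-1)^{i+j-1}W(\alpha_i\wedge\alpha_j)\wedge\bigwedge_{r\ne i,j}\alpha_r .$$
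In $dx\wedge\alpha_1\wedge\dots\wedge\alpha_k$, each $\alpha_i$ is paired once with $dx$ and $k-1$ times with another $\alpha_j$. So for a tangential $k$-form $u$, the form $W(dx\wedge u)$ changes by
$$\tfrac n2x^n\big((k-1)-(n-2)\big)\,dx\wedge\kappa^\sharp u .$$

Now put
$$E_W(A,A')=\langle\!\langle W\,d(x^{-w}A),d(x^{-w}A')\rangle\!\rangle .$$
By (4), $x^{w+1}d(x^{-w}A)=-k\,dx\wedge A_0+O(x)$. Hence $E_W$ changes by
$$-\tfrac n2k^2(n-k-1)\,(\kappa^\sharp A_0,A_0').$$
Since $k\geq1$ and $n-k-1\ge1$, comparison with (10) shows that
$$\tilde E=E-\frac{2}{k(n-k-1)}\,E_W$$
does not involve the trace-free part of $h^{(n)}$.

Thus $\tilde E$ satisfies (E1). It satisfies (E2) because $W$ vanishes at $x=0$, and (E3) because $W$ depends only on $g_+$. It equals $E$ in the flat computation. So §3 applies with $\tilde E$ in place of $E$, and Theorem 1(a) is proved. ∎

## 5. Proof of Theorem 2

Here $n$ is even and $w=0$, so the correction of §4 does not occur. We keep the normalisation of §3 until the end of the section.

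Put $Q_{n/2}=\mathrm{id}$. Then (b) is trivial for $k=n/2$. Also (5), with $N=2$, gives $L_{n/2-1}=\delta d=\delta Q_{n/2}d$.

Let $k<n/2$, so that $N=n-2k$, and put $\theta=dx/x$. Define a symmetric form on $\Omega^k$ by
$$q(A,A')=\langle\!\langle\theta\wedge A,dA'\rangle\!\rangle+\langle\!\langle dA,\theta\wedge A'\rangle\!\rangle-N\langle\!\langle A,A'\rangle\!\rangle .\tag{11}$$
By (2) and (4),
$$q(A,A')=[x^N]\big\{(a,e')_x+(e,a')_x-N(a,a')_x-N(b,b')_x\big\}.$$
If $A=O(x^N)$, this equals $(Na_N,a_0')-N(a_N,a_0')=0$, since $e'_0=0$. By Lemma 4, a solution is determined modulo $x^N$ by its boundary value. So we may define $Q_k$ by
$$(Q_ku,u')=q(A,A')\quad\text{for any solutions $A,A'$ extending $u,u'$.}$$
Taking $A=Tu$ and $A'=Tu'$ shows, as for $L$, that $Q_k$ is natural of homogeneity $N$ and formally self-adjoint.

**(a)** Let $1\le k<n/2$, and let $A,A'$ be solutions extending $(k-1)$-forms $u,u'$. Then $dA$ and $dA'$ are closed and coclosed, so they are solutions extending $du$ and $du'$. By (11) and (8),
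$$(Q_kdu,du')=-N\langle\!\langle dA,dA'\rangle\!\rangle=-N(L_{k-1}u,u').$$
Thus $\delta Q_kd=\nu_kL_{k-1}$, where $\nu_k=2k-n$ for $k<n/2$ and $\nu_{n/2}=1$. These constants are nonzero.

**(b)** When $w=0$, being a solution does not depend on the choice of coordinates in (F2). In (11) only $\theta$ changes, and $\hat\theta=\theta+d\tilde\omega$. Let $A$ be a closed solution extending $u$, and let $A'$ be a solution extending $u'$. By (8),
$$(\hat Q_ku-Q_ku,u')=\langle\!\langle d\tilde\omega\wedge A,dA'\rangle\!\rangle=E(\tilde\omega A,A')=(L_k(\omega u),u').$$

**(c)** Let $\varphi$ be a compactly supported $(k-1)$-form. By self-adjointness and (b) applied to $d\varphi$,
$$(\hat G_ku-G_ku,\varphi)=(u,L_k(\omega\,d\varphi))=(L_ku,\omega\,d\varphi)=-(L_ku,d\omega\wedge\varphi).$$
The last step uses $\delta L_k=0$, which follows from (a) and $L_{n/2}=0$.

**(d)** Put $\ell=n/2-k$. By (9), $L_k=c_\ell(\delta d)^\ell+\mathrm{LOT}$. This settles $k=0$, so let $k\geq1$.

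For flat $g$, every operator in the construction is a polynomial in $d$ and $\delta$. The only nonzero word of length $2\ell+1$ in $d,\delta$ that lowers the degree by one is $\delta(d\delta)^\ell$. Hence $G_k=c\,\delta(d\delta)^\ell+\mathrm{LOT}$ for every $g$. By (a) and (9), $c\ne0$. Therefore
$$c_\ell^{-1}\delta dL_k+c^{-1}dG_k=\Delta^{\ell+1}+\mathrm{LOT}.$$

**(e)** This is an identity between natural scalars, so it suffices to treat compact Riemannian $M$. We use the characterisation of Branson's $Q$ in [FG1, Theorems 3.1 and 4.1]. It says that there is an even function $f$, vanishing on $M$, with
$$\Delta_{g_+}(\log x+f)=n+c_{n/2}\,x^nQ+O(x^{n+1}).$$
(In [FG1] the $x^n$ term is then removed by adding $n^{-1}c_{n/2}Q\,x^n\log x$. The constant $c_{n/2}$ here is ours.)

Let $A'$ be a solution extending a function $u'$. It is critical, so $\langle\!\langle df,dA'\rangle\!\rangle=0$. We may integrate by parts under Res, because the $x$-derivative of a Laurent series has no $x^{-1}$ term. The constant $1$ is a solution, so
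$$(Q_01,u')=\langle\!\langle\theta+df,dA'\rangle\!\rangle-n\langle\!\langle1,A'\rangle\!\rangle=\langle\!\langle\Delta_{g_+}(\log x+f)-n,A'\rangle\!\rangle=c_{n/2}(Q,u').$$

**Normalisation.** Multiply both $L_k$ and $Q_k$ by $\gamma_k$, where
$$\gamma_0=1/c_{n/2},\qquad \gamma_k=\frac{\gamma_{k-1}}{(n-2k+4)\,\nu_k}.$$
This preserves (b)–(d) and gives the constants stated in (a) and (e). ∎

*Example.* Let $k=n/2-1$. We have $h_x=g-x^2\mathsf P+\cdots$, where $\mathsf P$ is the Schouten tensor, with trace $\mathsf J$. Equation (7) gives $b_1=-\frac12\delta u$. Before rescaling, (11) then gives $Q_k=\frac12d\delta+\mathsf J-2\mathsf P^\sharp$, which is the formula in [BG, §5].

## 6. Proof of Theorem 1(b) and (c)

For $k=n/2$ take $M_k=0$. For $k<n/2$, Theorem 2(a) gives $L_k=\delta M_kd$ with $M_k=(n-2k+2)Q_{k+1}$. By Theorem 2(b), the conformal variation of $M_k$ on a closed form lies in $\operatorname{im}L_{k+1}\subset\operatorname{im}\delta$. This proves (b).

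Now let $g$ be Riemannian and let $\xi$ be a unit covector. The symbols of $\delta d$ and $d\delta$ at $\xi$ are the complementary orthogonal projections onto $\ker\iota(\xi)$ and $\operatorname{im}(\xi\wedge)$. Both are nonzero when $0<k<n$. By (1), up to a common nonzero factor, the symbol of $L_k^\ell$ has eigenvalues $n-2k+2\ell$ and $n-2k-2\ell$. This gives the criteria for ellipticity and definiteness.

The detour sequence is a complex by (b). For $k<n/2$, the symbol of $L_k$ is a nonzero multiple of the first projection. Its kernel is $\operatorname{im}(\xi\wedge)$ and its image is $\ker\iota(\xi)$, so the symbol sequence is exact at $\mathcal E^k$ and $\mathcal E_k$. Elsewhere it is the symbol sequence of the de Rham complex or of its adjoint. This proves (c). ∎
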